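\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\tzeta}{\tilde{\zeta}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hol}{\textnormal{H\"ol}}

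\begin{document}

\title[A short proof of the multifractal formalism]{A Short Proof of the
Multifractal Formalism for Limit State Functions and Expanding Rational
Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaerisch and Sumi computed the dimension spectrum of the pointwise H\"older
exponents of limit state functions of expanding random complex dynamical
systems, and determined when it degenerates. We give a short direct proof of
their theorem, and of their multifractal formalism for expanding rational
semigroups with the open set condition. The proof uses neither the cooperation
principle nor Zdunik's rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A \emph{rational semigroup} is a set of non-constant rational maps of the
Riemann sphere $\Chat$ which is closed under composition. The dynamical theory
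of such semigroups goes back to Hinkkanen and Martin (\cite{HM}), and that of
random iteration to Forn\ae ss and Sibony (\cite{FS}). Sumi (\cite{Su11,Su13})
showed that averaging over a random iteration can produce continuous functions
which vary only on a thin Julia set, much like the devil's staircase. Jaerisch
and Sumi (\cite{JS15}) carried out the multifractal analysis of these functions,
and built on it in \cite{JS17}. Our purpose is to give a simpler proof of the
two main theorems of \cite{JS15}.

Let $I$ be a finite set and let $f=(f_i)_{i\in I}$ be a \emph{multi-map}, that
is, a family of non-constant rational maps. We exclude the case of a single
M\"obius map, so that $\sum_i\deg f_i\ge2$. For a word $w\in I^n$ put $|w|:=n$
and $f_w:=f_{w_n}\circ\dots\circ f_{w_1}$. These maps form a semigroup $G$. Its
Fatou set $F(G)$ is the largest open set on which $G$ is normal, and its Julia
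set is $J(G):=\Chat\setminus F(G)$. Distances $d$, open balls and neighbourhoods
$B(\cdot,r)$, areas and norms of derivatives refer to the spherical metric.

Given probabilities $p_i\in(0,1)$ with $\sum_ip_i=1$, put
$\tau:=\sum_ip_i\delta_{f_i}$. The transition operator
$M_\tau\varphi:=\sum_ip_i\,\varphi\circ f_i$ acts on the continuous functions
$\varphi:\Chat\to\C$. Let $U_\tau$ be the linear span of its eigenfunctions with
eigenvalues of modulus one. The elements of $U_\tau$ are called \emph{limit
state functions}.

\begin{defn}
For a bounded function $\rho:\Chat\to\C$ put
$Q(\rho,z,r):=\sup_{y\in B(z,r)}|\rho(y)-\rho(z)|$ and, with $\log0=-\infty$,
\[
Q_*(\rho,z):=\liminf_{r\to0}\frac{\log Q(\rho,z,r)}{\log r},\qquad
Q^*(\rho,z):=\limsup_{r\to0}\frac{\log Q(\rho,z,r)}{\log r}.
\]
The \emph{pointwise H\"older exponent} $\Hol(\rho,z)$ is the supremum of all
$b\ge0$ such that $|\rho(y)-\rho(z)|=O(d(y,z)^b)$ as $y\to z$. For $\alpha\in\R$
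we denote by $R_*(\rho,\alpha)$, $R^*(\rho,\alpha)$ and $H(\rho,\alpha)$ the sets
on which $Q_*(\rho,\cdot)$, $Q^*(\rho,\cdot)$ and $\Hol(\rho,\cdot)$,
respectively, equal $\alpha$. We put
$R(\rho,\alpha):=R_*(\rho,\alpha)\cap R^*(\rho,\alpha)$.
\end{defn}

Let $\sigma$ be the shift on $I^\N$, write
$\omega|n:=(\omega_1,\dots,\omega_n)$, and let $[w]\subset I^\N$ be the cylinder
of a word $w$. The \emph{skew product} is
$\tf(\omega,z):=(\sigma\omega,f_{\omega_1}(z))$, and $\pi(\omega,z):=z$. Its Julia
set $X=J(\tf)$ is the closure of the set of all $(\omega,z)$ such that
$(f_{\omega|n})_n$ is normal on no neighbourhood of $z$. The multi-map is
\emph{expanding} if $X\ne\emptyset$ and, for some $c>0$,
\begin{equation}\label{eq:exp}
\|f_{\omega|n}'(z)\|\ge c\,\e^{cn}\qquad\text{for all }(\omega,z)\in X,\ n\in\N.
\end{equation}
It satisfies the \emph{separation condition} if the sets $f_i^{-1}(J(G))$ are
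pairwise disjoint. It satisfies the \emph{open set condition} if, for some open
$U\neq\emptyset$, the sets $f_i^{-1}(U)$ are pairwise disjoint and contained in
$U$.

Let $f$ be expanding. A \emph{H\"older family} $\psi$ consists of H\"older
continuous functions $\psi_i:f_i^{-1}(J(G))\to\R$, $i\in I$. On $X$ we put
\[
\tpsi(\omega,z):=\psi_{\omega_1}(z),\qquad
\tzeta(\omega,z):=-\log\|f_{\omega_1}'(z)\|,\qquad
q_n:=S_n\tpsi/S_n\tzeta,
\]
where $S_n$ denotes the $n$-th Birkhoff sum under $\tf$. By \eqref{eq:exp}, the
quotients $q_n$ are defined and uniformly bounded for large $n$. Let
\[
\cF(\alpha):=\pi\bigl(\{x\in X:q_n(x)\to\alpha\}\bigr),
\]
and let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum of
$\{\alpha:\cF(\alpha)\ne\emptyset\}$. With $\cP$ denoting topological pressure
for $\tf|_X$, the \emph{free energy function} $t:\R\to\R$ is determined by
$\cP(\beta\tpsi+t(\beta)\tzeta)=0$. Writing $t^*$ for its convex conjugate, we
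put
\[
\delta:=t(0),\qquad
s(\alpha):=-t^*(-\alpha)=\inf_{\beta\in\R}\{t(\beta)+\beta\alpha\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{JS15}}]\label{thm:main}
Let $f$ be an expanding multi-map with the separation condition, let
$\rho\in U_\tau$ be non-constant, and let $\psi_i:=\log p_i$. Let $V(\alpha)$
stand for any one of $H(\rho,\alpha)$, $R_*(\rho,\alpha)$, $R^*(\rho,\alpha)$ and
$R(\rho,\alpha)$.
\begin{enumerate}
\item For some $a\in(0,1)$ with $a\le\alpha_-$, the function $\rho$ is
$a$-H\"older continuous on $\Chat$.
\item The set $\{\alpha\in\R:V(\alpha)\ne\emptyset\}$ has infimum $\alpha_-$ and
supremum $\alpha_+$.
\item If $\alpha_-<\alpha_+$, then $\dim_HV(\alpha)=s(\alpha)>0$ for
$\alpha\in(\alpha_-,\alpha_+)$. On this interval $s$ is real analytic, $s''<0$,
and the maximum of $s$ is $\delta$.
\item
\begin{enumerate}
\item Every $f_i$ has degree at least two. The equality $\alpha_-=\alpha_+$ holds
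precisely when there are a M\"obius map $\Theta$, numbers $a_i\in\C$ and
$\lambda\in\R$ with
\[
\Theta\circ f_i\circ\Theta^{-1}(z)=a_iz^{\pm\deg f_i}\quad\text{and}\quad
\log\deg f_i=\lambda\log p_i\qquad(i\in I).
\]
\item If $\alpha_-=\alpha_+$, then $V(\alpha_-)=J(G)$, this set has Hausdorff
dimension $\delta>0$, and $V(\alpha)=\emptyset$ for $\alpha\ne\alpha_-$.
\end{enumerate}
\end{enumerate}
\end{thm}

The second theorem concerns arbitrary H\"older families. In \cite{JS15} it is
also assumed that $\cP(\gamma\tpsi)=0$ for some $\gamma\in\R$. We shall not need
this.

\begin{thm}[{\cite[Theorem 1.3]{JS15}}]\label{thm:osc}
Let $f$ be an expanding multi-map with the open set condition, and let $\psi$ be
a H\"older family with $\alpha_-<\alpha_+$. Then
$\dim_H\cF(\alpha)=s(\alpha)>0$ for $\alpha\in(\alpha_-,\alpha_+)$. On this
interval $s$ is real analytic, $s''<0$, and the maximum of $s$ is $\delta$.
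\end{thm}

Besides the thermodynamic formalism of expanding maps, the proof in \cite{JS15}
rests on four substantial results:
\begin{itemize}
\item the cooperation principle \cite[Theorem 3.15]{Su11}, which describes
$U_\tau$;
\item the H\"older continuity theorem \cite[Theorem 3.29]{Su13};
\item the covering estimates of \cite[Section 5]{Su05};
\item Zdunik's theorem (\cite{Zd}), extended to semigroups as in \cite{SU}.
\end{itemize}
We use none of these, and no other result about rational semigroups. Apart from
classical facts about normal families, periodic points and measures, the only
input is the textbook theorem on the pressure stated as
Theorem~\ref{thm:ruelle}.

Three observations make this possible. First, $M_\tau$ is invertible on
$U_\tau$, and one identity for $M_\tau^{-n}\rho$ yields the set on which $\rho$
varies, its pointwise exponents and its H\"older continuity. Second, for the
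lower dimension bound it is enough to count words of one fixed length, up to a
subexponential factor, and a comparison of areas does this. Third, the existence
of $\rho$ makes the rigidity statement elementary. It gives every element of $G$
two attracting periodic points, and it prevents $J(G)$ from lying locally in
finitely many arcs. If $\alpha_-=\alpha_+$, the latter fact forces a Poincar\'e
function to be periodic, and a periodic Poincar\'e function omits the attracting
fixed points.

\begin{rem*}
Several ingredients are borrowed. The use of Gibbs measures in
Section~\ref{sec:mf} follows Pesin and Weiss (\cite{PW}) and \cite{JS15}, where
Egorov's theorem plays the same role as here. Counting disjoint pieces by volume
is the classical method for self-similar sets (see \cite{Hu}). A general
dimension formula for projected ergodic measures, allowing overlaps, was recently
obtained by Nakajima (\cite{Na}). For $M_\tau\rho=\rho$, the identity
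\eqref{eq:identity} and its use for pointwise exponents come from
\cite[Lemma 5.48]{Su11} and \cite[Lemma 5.2]{JS15}. The idea of showing that a
local deck transformation of a Poincar\'e function is affine, and deducing
periodicity, appears in Eremenko and van Strien (\cite{ES}). They conclude with
Ritt's classification (\cite{Ri}), which we can avoid. For other approaches to
rigidity of a single map, see \cite{Ma,JX}.
\end{rem*}

\begin{rem*}
Our rigidity argument uses $\rho$. It therefore does not reprove the supplementary
result \cite[Proposition 1.4]{JS15}, in which neither $\rho$ nor the separation
condition is assumed.
\end{rem*}

Section~\ref{sec:prelim} treats inverse branches, and Section~\ref{sec:thermo}
the free energy function. Theorem~\ref{thm:osc} is proved in
Section~\ref{sec:mf}, and Theorem~\ref{thm:main} in Section~\ref{sec:random}.
Section~\ref{sec:ex} contains two examples.

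\section{Preliminaries}\label{sec:prelim}

From now on $f$ is expanding. We put $J:=\pi(X)$; Lemma~\ref{lem:julia} will show
that $J=J(G)$. Non-normality of $(f_{\omega|n})_n$ at $z$ is equivalent to that
of $(f_{(\sigma\omega)|n})_n$ at $f_{\omega_1}(z)$. Since $\tf$ is continuous,
open and onto, it follows that $\tf^{-1}(X)=X=\tf(X)$. Hence
$J=\bigcup_if_i^{-1}(J)$, and \eqref{eq:exp} gives
$\|f_w'\|\ge c\,\e^{c|w|}$ on $f_w^{-1}(J)$. In particular, no $f_w$ has a
critical value in $J$.

\begin{lem}\label{lem:branch}
There are $C\ge1$ and $\theta\in(0,1)$ such that the following holds for all
small $\eta>0$. If $f_w(z)=y\in J$, then $f_w$ has a holomorphic inverse branch
$\phi$ on $B(y,\eta)$ with $\phi(y)=z$, and on this ball
\[
\|\phi'\|\le C\theta^{|w|},\qquad
C^{-1}\|\phi'(y)\|\le\|\phi'\|\le C\|\phi'(y)\|.
\]
\end{lem}

\begin{proof}
Choose $N$ such that $\|f_w'\|>2$ on $f_w^{-1}(J)$ whenever $|w|=N$. For small
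$\eta$ this persists on $f_w^{-1}(B(J,\eta))$, and the closure of $B(J,\eta)$
contains no critical value of any $f_v$ with $|v|\le N$. So branches of length at
most $N$ exist on $B(y,\eta)$ and have bounded derivatives. Those of length $N$
contract by the factor $1/2$, and thus map $B(y,\eta)$ into a ball of radius
$\eta$ centred in $J$. Composing them, we obtain $\phi$ and the first estimate,
with $\theta=2^{-1/N}$.

By the chain rule, $\log\|\phi'\|$ is a sum of $|w|$ terms. The $j$-th term is a
function $-\log\|f_i'\|$, which is Lipschitz near $f_i^{-1}(J)$, composed with a
branch of length $j$. If $\eta$ is small, its oscillation is therefore
$O(\theta^j)$. Summing over $j$ and enlarging $C$ gives the second estimate.
\end{proof}

Fix such an $\eta$. The branches account for all preimages, so
\begin{equation}\label{eq:shrink}
f_w^{-1}(B(y,\eta))\subset B\bigl(f_w^{-1}(y),C\eta\theta^{|w|}\bigr)
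\subset B\bigl(J,C\eta\theta^{|w|}\bigr)\qquad(y\in J).
\end{equation}
For $x=(\omega,z)\in X$ and $n\ge0$ put
\[
z_n:=f_{\omega|n}(z),\qquad
r_n(x):=\|f_{\omega|n}'(z)\|^{-1}=\e^{S_n\tzeta(x)},\qquad
D_n(x):=\phi(B(z_n,\eta)),
\]
where $\phi$ is the branch of $f_{\omega|n}^{-1}$ with $\phi(z_n)=z$. Comparing
lengths of paths by means of Lemma~\ref{lem:branch}, we get
\begin{equation}\label{eq:round}
B\bigl(z,C^{-1}\eta\,r_n(x)\bigr)\subset D_n(x)\subset B\bigl(z,C\eta\,r_n(x)\bigr).
\end{equation}

\begin{lem}\label{lem:julia}
Let $K:=\Chat\setminus B(J,\eta)$.
\begin{enumerate}
\item If $A\subset\Chat\setminus J$ is compact, then $f_w(A)\subset K$ for all
sufficiently long words $w$, and $\sup_A\|f_w'\|\to0$ as $|w|\to\infty$.
Moreover, $J=J(G)$.
\item Let $z\in J$ and $\epsilon>0$. For all large $n$ we have
$J\subset\bigcup_{|w|=n}f_w(B(z,\epsilon))$.
\end{enumerate}
\end{lem}

\begin{proof}
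(1) The inclusion follows from \eqref{eq:shrink}. Apply it to the closure of
$\Omega:=\{z:d(z,J)>\eta/2\}$. For some $k$, all $f_w$ with $|w|=k$ map $\Omega$
into its compact subset $K$. No component of $\Omega$ is then mapped onto a
component. By the Schwarz--Pick lemma these finitely many maps strictly contract
the hyperbolic metric of $\Omega$, and they do so uniformly on $K$. On $K$ this
metric is comparable to the spherical one. Splitting long words into blocks, we
obtain $\sup_A\|f_w'\|\to0$. So the derivatives of the elements of $G$ are
locally bounded off $J$, while they are unbounded at each point of $J$. By
Marty's criterion, $J=J(G)$.

(2) Otherwise there are $n_k\to\infty$ and $y_k\to y$ in $J$ such that
$y_k\notin f_w(B(z,\epsilon))$ whenever $|w|=n_k$. By \eqref{eq:shrink}, for large
$k$ all these maps omit $B(y,\eta/2)$ on $B(z,\epsilon/2)$. By Montel's theorem
their derivatives at $z$ are bounded, contrary to \eqref{eq:exp}.
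\end{proof}

The next lemma lets us treat the two theorems together.

\begin{lem}\label{lem:disjoint}
Under the open set condition or the separation condition, there is an open set
$U$ with $J\subset\overline U$ such that, for each $n$, the sets $f_w^{-1}(U)$,
$w\in I^n$, are pairwise disjoint. Under the separation condition we may take
$U=B(J,\eta)$, provided $\eta$ is small enough.
\end{lem}

\begin{proof}
Under the open set condition, take its set $U$ and put $U':=U$. Then $G$ maps
$\Chat\setminus\overline U$ into itself, so $J\subset\overline U$ by Montel's
theorem. Under the separation condition, put $U:=B(J,\eta)$ and $U':=B(J,C\eta)$,
with $\eta$ so small that the sets $f_i^{-1}(U')$ are disjoint. In both cases the
sets $f_i^{-1}(U')$ are disjoint, and $f_v^{-1}(U)\subset U'$ for every word $v$,
including the empty one. If $f_w(z)\in U$, then $f_{w|k}(z)\in U'$ for all
$k\le|w|$, and this determines the letters of $w$ one after another.
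\end{proof}

\section{Thermodynamic formalism for expanding rational semigroups}
\label{sec:thermo}

\subsection{Conformal measures}

A continuous self-map of a compact metric space is \emph{distance expanding} if
it multiplies all small distances by at least a fixed factor greater than one.
It is \emph{topologically exact} if every non-empty open set is mapped onto the
whole space by some iterate. We quote the following standard theorem; see
\cite[Chapters 4--6]{PU} and \cite[Chapters 5 and 7]{Ru}.

\begin{thm}\label{thm:ruelle}
Let $T$ be an open, distance expanding, topologically exact map of a compact
metric space, and let $\varphi,\varphi_1$ be real H\"older continuous functions.
\begin{enumerate}
\item There is a Borel probability measure $m_\varphi$ of full support such that
$m_\varphi(T(A))=\int_A\e^{\cP(\varphi)-\varphi}\,dm_\varphi$ for every Borel set
$A$ on which $T$ is injective. It is equivalent to an ergodic $T$-invariant
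probability measure $\mu_\varphi$.
\item The pressure is real analytic on each finite-dimensional space of H\"older
continuous functions. Its derivative at $\varphi$ in the direction $\varphi_1$ is
$\int\varphi_1\,d\mu_\varphi$. Its second derivative in this direction is
non-negative, and vanishes only if $\varphi_1=b+u-u\circ T$ for a constant $b$
and a continuous function $u$.
\end{enumerate}
\end{thm}

This applies to $\tf|_X$, which is open because $\tf^{-1}(X)=X$. To check the
other hypotheses, give $X$ the metric
$\tilde d((\omega,z),(\omega',z')):=2^{-k}+d(z,z')$, where $k$ is the length of
the longest common prefix of $\omega$ and $\omega'$. With $N$ as in the proof of
Lemma~\ref{lem:branch}, the map $\tf^N$ at least doubles small distances. Hence
$\tf$ is distance expanding in the Lipschitz equivalent metric
$\sum_{j=0}^{N-1}2^{-j/N}\tilde d(\tf^jx,\tf^jx')$. Every non-empty open subset
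of $X$ has an iterated image containing a set $X\cap\pi^{-1}(B(z,\epsilon))$ with
$z\in J$. So exactness follows from Lemma~\ref{lem:julia}(2) and
$\tf^{-1}(X)=X$. Finally, $\tpsi$ and $\tzeta$ are H\"older continuous.

\subsection{The free energy function}

By \eqref{eq:exp} we have $\int\tzeta\,d\mu\le-c$ for every invariant probability
measure $\mu$. So $b\mapsto\cP(\beta\tpsi+b\tzeta)$ has derivative at most $-c$,
and its unique zero $t(\beta)$ is real analytic in $\beta$ by the implicit
function theorem. Every point of $X$ has $\sum_i\deg f_i$ preimages, so
$\cP(0)=\log\sum_i\deg f_i>0$ by Theorem~\ref{thm:ruelle}(1). Thus $\delta>0$.

Let $m_\beta$ and $\mu_\beta$ be the measures of the potential
$\varphi_\beta:=\beta\tpsi+t(\beta)\tzeta$, and put $\alpha_0:=-t'(0)$.

\begin{prop}\label{prop:t}
We have $-t'(\beta)=\int\tpsi\,d\mu_\beta\big/\int\tzeta\,d\mu_\beta$. Either
$t''>0$ on $\R$, or else $t'\equiv-\alpha_0$ and
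\begin{equation}\label{eq:cob}
\tpsi=\alpha_0\tzeta+u-u\circ\tf\qquad\text{for some continuous }u:X\to\R.
\end{equation}
\end{prop}

\begin{proof}
Differentiate $\cP(\varphi_\beta)=0$ twice. With
$\dot\varphi_\beta:=\tpsi+t'(\beta)\tzeta$, this gives
\[
\int\dot\varphi_\beta\,d\mu_\beta=0,\qquad
D^2\cP(\varphi_\beta)(\dot\varphi_\beta,\dot\varphi_\beta)
+t''(\beta)\int\tzeta\,d\mu_\beta=0.
\]
The first identity is the formula for $t'$, and the second shows that $t''\ge0$.
If $t''(\beta)=0$, then $\dot\varphi_\beta=b+u-u\circ\tf$, and $b=0$ by the first
identity. Integrating against any $\mu_{\beta'}$ then gives
$t'(\beta')=t'(\beta)$.
\end{proof}

For $x=(\omega,z)\in X$ put $Z_n(x):=X\cap([\omega|n]\times D_n(x))$. We write
$\asymp$ for equality up to factors bounded above and below independently of $x$
and $n$.

\begin{lem}\label{lem:gibbs}
For each $\beta$ we have $m_\beta(Z_n(x))\asymp\e^{S_n\varphi_\beta(x)}$. For
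large $n$ the right-hand side equals $r_n(x)^{t(\beta)+\beta q_n(x)}$.
\end{lem}

\begin{proof}
The map $\tf^n$ sends $Z_n(x)$ bijectively onto $X\cap\pi^{-1}(B(z_n,\eta))$. The
measure of this set is bounded below, because $m_\beta$ has full support and $J$
is compact. By Lemma~\ref{lem:branch}, the set $\tf^j(Z_n(x))$ has diameter
$O(2^{-(n-j)}+\theta^{n-j})$ for $j\le n$. So the oscillation of
$S_n\varphi_\beta$ on $Z_n(x)$ is uniformly bounded, and the claim follows by
iterating Theorem~\ref{thm:ruelle}(1).
\end{proof}

\section{Multifractal Formalism}\label{sec:mf}

We use two elementary facts about a non-zero finite Borel measure $\nu$ on
$\Chat$ (see \cite[Section 4.1]{Fa}). If
$\liminf_{r\to0}\log\nu(B(z,r))/\log r\le b$ at every point $z$ of a set, then the
set has Hausdorff dimension at most $b$. If $\nu(A)\le(\diam A)^b$ for all small
balls $A$, then the support of $\nu$ has dimension at least $b$.

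Let $\cA(\alpha)\supset\cF(\alpha)$ be the set of all $\pi(x)$, $x\in X$, such
that $\alpha$ is an accumulation point of the sequence $(q_n(x))_n$.

\begin{lem}\label{lem:upper}
If $\cA(\alpha)\ne\emptyset$, then $\dim_H\cA(\alpha)\le s(\alpha)$ and
$\alpha\in\overline{-t'(\R)}$. Moreover, $\dim_HJ\le\delta$.
\end{lem}

\begin{proof}
Let $\nu_\beta:=m_\beta\circ\pi^{-1}$, and suppose that $q_n(x)\to\alpha$ along a
subsequence, where $x=(\omega,z)$. By \eqref{eq:round} we have
$\nu_\beta(B(z,C\eta r_n(x)))\ge m_\beta(Z_n(x))$. So Lemma~\ref{lem:gibbs} gives
\begin{equation}\label{eq:local}
0\le\liminf_{r\to0}\frac{\log\nu_\beta(B(z,r))}{\log r}\le t(\beta)+\beta\alpha
\qquad\text{for every }\beta\in\R.
\end{equation}
This proves the bound for $\cA(\alpha)$. Each point of $J$ lies in some
$\cA(\alpha)$, so the case $\beta=0$ proves the bound for $J$. If
$\alpha\notin\overline{-t'(\R)}$, then $\beta\mapsto t(\beta)+\beta\alpha$ has
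derivative bounded away from zero. It then takes negative values, contrary to
\eqref{eq:local}.
\end{proof}

\begin{lem}\label{lem:lower}
Assume the open set condition or the separation condition, and let
$\alpha=-t'(\beta)$. Then $\cF(\alpha)\ne\emptyset$ and
$\dim_H\cF(\alpha)\ge t(\beta)+\beta\alpha=s(\alpha)$.
\end{lem}

\begin{proof}
The last equality holds because $t$ is convex. Put
$\chi:=-\int\tzeta\,d\mu_\beta>0$. By the theorems of Birkhoff and Egorov, there
is a compact set $E\subset X$ with $m_\beta(E)>0$ on which
$S_n\tzeta/n\to-\chi$ and $S_n\tpsi/n\to-\alpha\chi$ uniformly. Then
$\pi(E)\subset\cF(\alpha)$ and, uniformly for $x\in E$,
\[
r_n(x)=\e^{-n\chi+o(n)},\qquad m_\beta(Z_n(x))=\e^{-n\chi s(\alpha)+o(n)}.
\]
Put $\epsilon_n:=C^{-1}\eta\min_Er_n$. Given a small ball $A$, let $n$ be the
largest integer with $\diam A<\epsilon_n$, so that $\diam A=\e^{-n\chi+o(n)}$.
Let $W$ be the set of words $w\in I^n$ such that $E$ meets $[w]\times A$, and
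choose a point $x_w$ in each of these intersections. By \eqref{eq:round} we have
$A\subset D_n(x_w)$. Hence
\[
E\cap\pi^{-1}(A)\subset\bigcup_{w\in W}Z_n(x_w).
\]

To count $W$, take $U$ from Lemma~\ref{lem:disjoint}. The sets
$D_n(x_w)\cap f_w^{-1}(U)$, $w\in W$, are pairwise disjoint. By
Lemma~\ref{lem:branch}, each has area at least
\[
C^{-2}r_n(x_w)^2\,\min_{y\in J}\area\bigl(U\cap B(y,\eta)\bigr)
=\e^{-2n\chi+o(n)},
\]
where the minimum is positive since $J\subset\overline U$. By \eqref{eq:round},
they all lie in a single ball of radius $\e^{-n\chi+o(n)}$. So
$\card W\le\e^{o(n)}$, uniformly in $A$. Consequently
\[
m_\beta\bigl(E\cap\pi^{-1}(A)\bigr)\le\e^{-n\chi s(\alpha)+o(n)}
=(\diam A)^{s(\alpha)+o(1)}\qquad\text{as }\diam A\to0.
\]
The projection of $m_\beta|_E$ is supported in $\pi(E)$, and so
$\dim_H\pi(E)\ge s(\alpha)$.
\end{proof}

The following result contains Theorem~\ref{thm:osc}.

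\begin{thm}\label{thm:mf}
Let $f$ be expanding, with the open set condition or the separation condition,
and let $\psi$ be a H\"older family. Then $\dim_HJ=\delta>0$, and
$\cA(\alpha)=\emptyset$ for $\alpha\notin[\alpha_-,\alpha_+]$.
\begin{enumerate}
\item If $\alpha_-=\alpha_+$, then this number is $\alpha_0$, equation
\eqref{eq:cob} holds, and $\cF(\alpha_0)=J$.
\item If $\alpha_-<\alpha_+$, then
$\dim_H\cF(\alpha)=\dim_H\cA(\alpha)=s(\alpha)>0$ on $(\alpha_-,\alpha_+)$. On this
interval $s$ is real analytic, $s''<0$, and $\max s=s(\alpha_0)=\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\dim_HJ=\delta$ (take
$\beta=0$), the dimension formula for $\alpha\in-t'(\R)$, and
\[
-t'(\R)\subset\{\alpha:\cF(\alpha)\ne\emptyset\}
\subset\{\alpha:\cA(\alpha)\ne\emptyset\}\subset\overline{-t'(\R)}.
\]
So $\alpha_\pm$ are the endpoints of the interval $-t'(\R)$. If they coincide,
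then Proposition~\ref{prop:t} gives \eqref{eq:cob}, and hence $q_n\to\alpha_0$
everywhere on $X$.

Otherwise $t''>0$, and $-t':\R\to(\alpha_-,\alpha_+)$ has a real analytic inverse
$\alpha\mapsto\beta$. From $s(\alpha)=t(\beta)+\beta\alpha$ we see that $s$ is
real analytic, with $s'(\alpha)=\beta$ and $s''(\alpha)=-1/t''(\beta)<0$. The
maximum is attained at $\beta=0$. Being non-negative and strictly concave on an
open interval, $s$ is positive there.
\end{proof}

\begin{rem*}
The detailed statements in \cite{JS15} also involve the union
$\cF^\sharp(\alpha)$ of the sets $\cA(\alpha')$, taken over $\alpha'\ge\alpha$ if
$\alpha\ge\alpha_0$ and over $\alpha'\le\alpha$ otherwise. For
$\alpha=-t'(\beta)$ these $\alpha'$ satisfy $\beta\alpha'\le\beta\alpha$, where we
take $\beta=0$ in the degenerate case. So \eqref{eq:local} holds on
$\cF^\sharp(\alpha)$ for this $\beta$, and $\cF^\sharp(\alpha)$ also has dimension
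$s(\alpha)$.
\end{rem*}

\section{Application to Random Complex Dynamics}\label{sec:random}

We now work under the hypotheses of Theorem~\ref{thm:main}, with $\eta$ as small
as Lemma~\ref{lem:disjoint} requires. Note that $\card I\ge2$, since $p_i<1$. If
$(\omega,z)\in X$, then $z\in f_{\omega|n}^{-1}(J)$ for all $n$, so $z$ determines
$\omega$. Thus $\pi:X\to J$ is a homeomorphism. Write $M:=M_\tau$ and
$p_w:=p_{w_1}\cdots p_{w_n}$, so that
$M^n\varphi=\sum_{|w|=n}p_w\,\varphi\circ f_w$. Since $U_\tau$ is a direct sum of
eigenspaces with non-zero eigenvalues, $M$ is a bijection of $U_\tau$.

\begin{lem}\label{lem:identity}
Let $\varphi\in U_\tau$ and $\varphi_n:=M^{-n}\varphi\in U_\tau$. Then $\varphi$ is
locally constant on $F(G)$, and for $x=(\omega,z)\in X$ and $y\in D_n(x)$ we have
\begin{equation}\label{eq:identity}
\varphi(y)-\varphi(z)=p_{\omega|n}\bigl(\varphi_n(f_{\omega|n}(y))-\varphi_n(z_n)\bigr).
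\end{equation}
If $\varphi$ is constant near some point of $J$, then $\varphi$ is constant.
\end{lem}

\begin{proof}
For the first claim we may assume that $\varphi$ is an eigenfunction. If $y,y'$
lie in a closed disc in $F(G)$, then Lemma~\ref{lem:julia}(1) gives
\[
|\varphi(y)-\varphi(y')|=|M^n\varphi(y)-M^n\varphi(y')|
\le\max_{|w|=n}|\varphi(f_w(y))-\varphi(f_w(y'))|\longrightarrow0.
\]

Next, expand $\varphi=M^n\varphi_n$. If $|w|=n$ and $w\ne\omega|n$, then the
connected set $f_w(D_n(x))$ misses $B(J,\eta)$ by Lemma~\ref{lem:disjoint}. So
$\varphi_n\circ f_w$ is constant on $D_n(x)$, and \eqref{eq:identity} follows.

Finally, let $\varphi$ be constant on a ball centred in $J$. By
Lemmas~\ref{lem:branch} and~\ref{lem:julia}(2) there is an $n$ such that every
$B(y,\eta)$, $y\in J$, is of the form $f_{\omega|n}(D_n(x))$ with $D_n(x)$ inside
that ball. By \eqref{eq:identity}, $\varphi_n$ is constant on each $B(y,\eta)$.
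Thus $\varphi_n$ is locally constant on $\Chat$, so it is constant, and so is
$\varphi$.
\end{proof}

\begin{lem}\label{lem:exponent}
For every $x=(\omega,z)\in X$ we have
\[
\Hol(\rho,z)=Q_*(\rho,z)=\liminf_{n\to\infty}q_n(x),\qquad
Q^*(\rho,z)=\limsup_{n\to\infty}q_n(x).
\]
On $F(G)$ all three exponents are infinite. Moreover, assertion (1) of
Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
The claim about $F(G)$ follows from Lemma~\ref{lem:identity}. The condition
$|\rho(y)-\rho(z)|=O(d(y,z)^b)$ is equivalent to $Q(\rho,z,r)=O(r^b)$, whence
$\Hol=Q_*$.

The functions $\rho_n=M^{-n}\rho$ form a bounded subset of a finite-dimensional
subspace of $U_\tau$, so their closure $\mathcal K\subset U_\tau$ is compact.
Since $\rho=M^n\rho_n$, we have $\diam\rho_n(\Chat)\ge\diam\rho(\Chat)>0$, and
therefore $\mathcal K$ contains no constant. By Lemma~\ref{lem:identity}, the
bounded lower semicontinuous function $(\varphi,y)\mapsto Q(\varphi,y,\eta)$ is
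positive on $\mathcal K\times J$. So it is bounded away from zero, and
\eqref{eq:identity} gives
\[
\sup_{y\in D_n(x)}|\rho(y)-\rho(z)|=p_{\omega|n}\,Q(\rho_n,z_n,\eta)
\asymp\e^{S_n\tpsi(x)}.
\]
Write $r_n=r_n(x)$. By \eqref{eq:round} there is a constant $C_1$, independent of
$x$ and $n$, with
\begin{equation}\label{eq:osc}
Q(\rho,z,C^{-1}\eta r_n)\le C_1\e^{S_n\tpsi(x)},\qquad
Q(\rho,z,C\eta r_n)\ge C_1^{-1}\e^{S_n\tpsi(x)}.
\end{equation}
Now $Q(\rho,z,r)$ is monotone in $r$, while $r_n\to0$ and $r_{n+1}\asymp r_n$. So
$Q_*$ and $Q^*$ may be computed along either of the sequences
$r=C^{\pm1}\eta r_n$. By \eqref{eq:osc}, the quotient $\log Q(\rho,z,r)/\log r$ is
at least $q_n(x)-o(1)$ along one of them and at most $q_n(x)+o(1)$ along the
other. This proves the two formulae.

Choose $a\in(0,1)$ so small that $p_i\|f_i'\|^a\le1$ on $\Chat$ for all $i$. Then
$\e^{S_n\tpsi}\le r_n^a$. Hence $q_n\ge a$ for large $n$, and $a\le\alpha_-$.
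Given $r\le C^{-1}\eta$, apply \eqref{eq:osc} with the largest $n$ such that
$r\le C^{-1}\eta r_n$. As $\rho$ is bounded, we obtain $Q(\rho,z,r)\le C_2r^a$ for
all $z\in J$ and $r>0$, with a constant $C_2$. If a shortest arc between two
distinct points $y,y'$ misses $J$, then $\rho(y)=\rho(y')$. Otherwise it contains
some $z\in J$, and
\[
|\rho(y)-\rho(y')|\le2Q\bigl(\rho,z,2d(y,y')\bigr)\le4C_2\,d(y,y')^a.\qedhere
\]
\end{proof}

It remains to understand the degenerate case.

\begin{lem}\label{lem:two}
Every $g\in G$ has at least two attracting periodic points. In particular,
$\deg g\ge2$.
\end{lem}

\begin{proof}
Since $\rho$ is non-constant, there is a non-constant eigenfunction $\varphi$ with
eigenvalue of modulus one. Let $\Delta$ be the compact set of pairs $(y,y')$
which maximise $|\varphi(y)-\varphi(y')|$. It is disjoint from the diagonal. From
\[
|\varphi(y)-\varphi(y')|\le\sum_ip_i\,|\varphi(f_i(y))-\varphi(f_i(y'))|
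\]
we see that every $f_i\times f_i$ maps $\Delta$ into itself. By the separation
condition, any given point is sent into the forward invariant set $F(G)$ by some
$f_i$. Using this twice, we find $(y,y')\in\Delta$ with $y,y'\in F(G)$.

Let $(b,b')\in\Delta$ be an accumulation point of $(g^k(y),g^k(y'))_k$. Then
$b\ne b'$, and $b,b'\in F(G)$ by Lemma~\ref{lem:julia}(1). Take a small closed
disc $D\subset F(G)$ centred at $b$. The orbit of $y$ accumulates at $b$, and
$\sup_D\|(g^k)'\|\to0$. So some iterate of $g$ maps $D$ into itself as a strict
contraction. The orbit of $y$ therefore converges to an attracting cycle, which
must contain $b$. The same applies to $b'$. Finally, a M\"obius map has at most
one attracting periodic point.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\alpha_-=\alpha_+$, then a single M\"obius map conjugates every $f_i$ to a map
$a_iz^{\pm\deg f_i}$.
\end{prop}

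\begin{proof}
By Theorem~\ref{thm:mf}(1), equation \eqref{eq:cob} holds, with
$\alpha_0\ge a>0$. Regard $u$ as a function on $J$ and put $h:=\e^{u/\alpha_0}$.
Then \eqref{eq:cob} says that
\begin{equation}\label{eq:metric}
h(f_w(z))\,\|f_w'(z)\|=p_w^{-1/\alpha_0}\,h(z)\qquad\text{for }z\in f_w^{-1}(J).
\end{equation}
Fix $i,j\in I$. By Lemma~\ref{lem:two}, some iterate $g$ of $f_i\circ f_j$ has two
attracting fixed points and a repelling fixed point $z_*$. The latter lies in
$J$; let $\Lambda$ be its multiplier. Let $L:\C\to\Chat$ be a Poincar\'e function
at $z_*$ (see \cite[\S8]{Mi}), that is, a meromorphic function with
\[
L(0)=z_*,\qquad\|L'(0)\|\ne0,\qquad L(\Lambda\xi)=g(L(\xi)).
\]
Let $O$ be the set of values omitted by $L$. It has at most two points by Picard's
theorem, and $g^{-1}(O)\subset O$. As $g$ is onto, it follows that $g^{-1}(O)=O$
and that each point of $O$ has exactly one preimage. So $O$ consists of critical
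values of $g$, and $O\cap J=\emptyset$.

\emph{Step 1: the function $\ell(\xi):=h(L(\xi))\|L'(\xi)\|$ is constant on
$Y:=L^{-1}(J)$.} Evaluating \eqref{eq:metric} for $g$ at $z_*$ shows that the
constant factor in it is $|\Lambda|$. If $\xi\in Y$, then $\xi/\Lambda\in Y$.
Differentiating $L(\xi)=g(L(\xi/\Lambda))$ and using \eqref{eq:metric}, we get
$\ell(\xi)=\ell(\xi/\Lambda)$. By iteration and continuity,
$\ell(\xi)=\ell(0)>0$.

\emph{Step 2: $L$ is periodic.} Since $z_*$ is not a critical value of $g$, it has
a preimage other than itself. This preimage lies in $J$, so it equals
$L(\xi_1/\Lambda)$ for some $\xi_1\ne0$. Then $L(\xi_1)=z_*$, and
$\|L'(\xi_1)\|\ne0$ by Step~1. Hence there is a holomorphic map $\Gamma$ near $0$
with $\Gamma(0)=\xi_1$ and $L\circ\Gamma=L$. For $\xi\in Y$ near $0$ we have
$\Gamma(\xi)\in Y$ and $\ell(\xi)=\ell(\Gamma(\xi))|\Gamma'(\xi)|$. Thus
$|\Gamma'|=1$ on $Y$ near $0$.

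Suppose that $\Gamma'$ is not constant. In a suitable local coordinate at $0$, the
function $\log(\Gamma'/\Gamma'(0))$ is a power of the coordinate. So the set
$\{|\Gamma'|=1\}$ cuts a small disc into finitely many open sectors. Each sector
is mapped by $L$ into $F(G)$, so $\rho\circ L$ is constant on it. By continuity,
$\rho\circ L$ is constant on the disc. Then $\rho$ is constant near $z_*\in J$,
contrary to Lemma~\ref{lem:identity}.

Therefore $\Gamma(\xi)=\kappa\xi+\xi_1$ with $|\kappa|=1$, and $L\circ\Gamma=L$ on
all of $\C$. It follows that
\[
L(\kappa\xi+\Lambda\xi_1)=g\bigl(L(\kappa\xi/\Lambda+\xi_1)\bigr)
=g\bigl(L(\xi/\Lambda)\bigr)=L(\xi)=L(\kappa\xi+\xi_1).
\]
So $\xi_2:=(\Lambda-1)\xi_1\ne0$ is a period of $L$.

\emph{Step 3: $L$ omits every attracting fixed point $b$ of $g$.} Suppose that
$L(\xi)=b$. Then for all $n$,
\[
g^n\bigl(L(\xi+\Lambda^{-n}\xi_2)\bigr)=L(\Lambda^n\xi+\xi_2)=L(\Lambda^n\xi)
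=g^n(b)=b.
\]
The map $g$ sends a small punctured disc about $b$ into itself, so no point of
this punctured disc is ever mapped to $b$. Hence $L(\xi+\Lambda^{-n}\xi_2)=b$ for
all large $n$. By the identity theorem $L$ is constant, which is false.

\emph{Step 4: conclusion.} By Step~3, $O$ has exactly two points. They are totally
ramified and permuted by $g$. By the Riemann--Hurwitz formula, $O$ is both the
set of critical points and the set of critical values of $g$. Since
$g=f_i\circ\dots\circ f_j$, the set $O$ contains the critical points of $f_j$ and
the critical values of $f_i$. A map of degree at least two has at least two of
each, so both sets equal $O$. As $i$ and $j$ were arbitrary, one and the same pair
of points is the set of critical points and the set of critical values of every
generator. Moving this pair to $\{0,\infty\}$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
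Assertion (1) is part of Lemma~\ref{lem:exponent}. The same lemma shows that
\[
\cF(\alpha)\subset V(\alpha)\subset\cA(\alpha)\qquad(\alpha\in\R)
\]
for each of the four choices of $V$. So (2), (3) and (4b) follow from
Theorem~\ref{thm:mf}.

The claim about degrees in (4a) is contained in Lemma~\ref{lem:two}. By
Proposition~\ref{prop:rigid}, to prove the equivalence we may assume that the
generators are simultaneously conjugate to maps $a_iz^{\pm\deg f_i}$. In this
coordinate $0$ and $\infty$ are critical values, so they are not in $J$. The
metric $|dz|/|z|$ is therefore comparable to the spherical metric on $J$, and
$f_i$ multiplies it by $\deg f_i$. Hence, for $(\omega,z)\in X$,
\[
q_n(\omega,z)=-\frac{\sum_{k=1}^n\log p_{\omega_k}}
{\sum_{k=1}^n\log\deg f_{\omega_k}}+o(1).
\]
Every constant sequence $\omega=(i,i,\dots)$ occurs in $X$, since $f_i$ has a
non-empty Julia set. Thus $\alpha_-=\alpha_+$ if and only if
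$\log\deg f_i/\log p_i$ is a number $\lambda$ independent of $i$.
\end{proof}

\begin{rem*}
In the degenerate case we have found $\lambda=-1/\alpha_0$ and
$t(\beta)=\delta-\alpha_0\beta$. So $\lambda=-\gamma/\delta$, where $\gamma$ is the
zero of $t$, as in \cite[Theorem 5.3]{JS15}.
\end{rem*}

\section{Examples}\label{sec:ex}

\begin{enumerate}
\item Let $f_1(z)=z^3$ and $f_2(z)=\e^{-2}z^3$. These maps act on $\log|z|$ by
$y\mapsto3y$ and $y\mapsto3y-2$. So $J(G)$ consists of the points for which
$\log|z|$ lies in the middle-third Cantor set, and $f$ is expanding and satisfies
the separation condition. Let $\Phi$ be the distribution function of the Cantor
measure with weights $(p_1,p_2)$. Then $\rho(z):=\Phi(\log|z|)$ extends
continuously to $\Chat$ and satisfies $M_\tau\rho=\rho$. Here
\[
t(\beta)=1+\frac{\log(p_1^\beta+p_2^\beta)}{\log3},
\]
and the spectrum degenerates exactly when $p_1=p_2=1/2$.

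\item Let $f_1$ and $f_2$ be the second iterates of $z^2-1$ and $z^2/4$. By
\cite[Example 6.2]{Su11} (see also \cite[Section 6]{JS15}),
Theorem~\ref{thm:main} applies, with $\rho(z)$ the probability that the random
orbit of $z$ tends to $\infty$. Since $f_1$ has four distinct critical points,
Proposition~\ref{prop:rigid} shows that $\alpha_-<\alpha_+$ for every choice of
$(p_1,p_2)$.
\end{enumerate}

\end{document}
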